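\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[On the sharp H\"older exponent]{On the sharp H\"older exponent of conformal mappings and minimal disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best H\"older exponent of a conformal map onto a domain bounded by a curve with local chord-arc constant $c$. It equals $\frac2\pi\arcsin\frac1c$, and the same exponent is valid for every disk-type minimal surface spanning such a curve in $\R^n$. We also prove an asymptotically sharp bound for the hyperbolic distance of an arbitrary plane domain in terms of the quasihyperbolic distance. This gives the best H\"older exponent for John disks and under the quasihyperbolic boundary condition. Finally, we determine the John constants for which positive superharmonic functions in a planar John domain must be integrable.
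\end{abstract}

\maketitle

\section{Introduction}
It is a classical problem to read off the H\"older exponent of a conformal map $f:\D\to\Omega$ from the geometry of $\partial\Omega$. Exponents have been given for chord-arc curves \cite{War}, for quasicircles \cite{Les82,NP80}, for domains with a wedge condition \cite{Les85}, and in terms of the hyperbolic metric or extremal length \cite{BP,NP86}. The same question arises in the boundary regularity theory for Plateau's problem, see \cite{Nit,LW}. The obvious test case is a corner. Under most of these conditions, however, the domain may spiral or fold at all scales, so that no sector fits inside it, and it is not clear that a corner is the worst case.

In this paper we show that it is the worst case for chord-arc curves, for John domains and under the quasihyperbolic boundary condition. Throughout, $c>1$ and
\begin{equation}\label{eq:alpha}
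\theta=\arcsin\frac1c,\qquad \alpha=\frac{2\theta}{\pi}=\frac2\pi\arcsin\frac1c .
\end{equation}

\subsection{Chord-arc curves and Plateau's problem}
Call a rectifiable Jordan curve $\Gamma\subset\R^n$ \emph{locally $c$-chord-arc} if there is $\ell_0>0$ such that every subarc $A$ of length $\ell(A)\le\ell_0$, with endpoints $a$ and $b$, satisfies
\[
\ell(A)\le c|a-b|.
\]
The usual chord-arc condition is the case $\ell_0=\ell(\Gamma)/2$. A \emph{minimal disk spanning $\Gamma$} is a continuous map $X:\overline\D\to\R^n$ which is harmonic and weakly conformal in $\D$ and takes $\partial\D$ homeomorphically onto $\Gamma$. It need not minimize area. For $n=2$ the Riemann map onto the interior of $\Gamma$ is an example.

\begin{theorem}\label{th:chordarc}
Every minimal disk spanning a locally $c$-chord-arc curve in $\R^n$, $n\ge2$, is H\"older continuous in $\overline\D$ with exponent $\alpha=\frac2\pi\arcsin\frac1c$. For every $c>1$ this exponent is the best possible, already for conformal maps in the plane. For $c\ge2$ it is also the best possible under the usual chord-arc condition.
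\end{theorem}

The classical argument combines the length-area method with the isoperimetric inequality and gives the exponent $2/(1+c)^2$, see Warschawski \cite{War}. It applies to minimal surfaces as well \cite{Nit}, and Lytchak and Wenger \cite[Theorem 9.3]{LW} carried it over to metric spaces. In the plane, N\"akki and Palka \cite{NP80} and Lesley \cite{Les82} obtained exponents for quasicircles which tend to $1$ as $c\to1$. To our knowledge the best exponent for chord-arc curves was not known, even in the plane. Note that $\alpha$ is of order $c^{-1}$ rather than $c^{-2}$ for large $c$. Our proof replaces the isoperimetric inequality by a monotonicity formula for the boundary length.

\subsection{Hyperbolic and quasihyperbolic distance}
Let $h_\Omega$ be the hyperbolic distance of curvature $-1$ in a plane domain $\Omega$, let $k_\Omega$ be the quasihyperbolic distance, and write $\delta(z)=\dist(z,\partial\Omega)$. The Schwarz lemma gives $h_\Omega\le2k_\Omega$, and for nearby points the factor $2$ cannot be lowered. For distant points we prove the following.

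\begin{theorem}\label{th:hk}
Let $\Omega\subset\C$ be any domain with at least two boundary points, and let $z,w\in\Omega$ be distinct. Put $k=k_\Omega(z,w)$ and $\Delta=|\log(\delta(z)/\delta(w))|$. Then
\begin{equation}\label{eq:hk}
h_\Omega(z,w)\le\frac\pi2\left(\int_0^1\frac{d\lambda}{\pi\lambda+\sqrt{k^2-\lambda^2\Delta^2}}\right)^{-1}.
\end{equation}
In particular, $h_\Omega\le\frac\pi2k_\Omega+\frac{\pi^2}4$.
\end{theorem}

If the term $\pi\lambda$ is dropped, \eqref{eq:hk} becomes an equality for points on the axis of a strip or of a convex sector. Thus the estimate is asymptotically sharp as $k\to\infty$ for each value of $\Delta/k$.

Following Gehring and Martio \cite{GM}, we say that $\Omega$ satisfies the \emph{quasihyperbolic boundary condition} with constant $c$ if, for some $z_0\in\Omega$ and $C_0\ge 0$,
\begin{equation}\label{eq:qhbc}
k_\Omega(z_0,z)\le c\log\frac{\delta(z_0)}{\delta(z)}+C_0\qquad\text{for all }z\in\Omega.
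\end{equation}
Every $c$-John domain has this property with the same $c$, see Section \ref{se:prereq}.

\begin{corollary}\label{co:holder}
Let $\Omega\subsetneq\C$ be simply connected and satisfy \eqref{eq:qhbc}. Then every conformal map of $\D$ onto $\Omega$ is H\"older continuous with exponent $\alpha=\frac2\pi\arcsin\frac1c$. For every $c>1$ this is the best possible, even among $c$-John domains.
\end{corollary}

The criterion of Becker and Pommerenke \cite{BP}, together with $h_\Omega\le 2k_\Omega$, gives here the exponent $1/(2c)$. The exponent $\alpha$ was obtained by Lesley \cite{Les85} when every boundary point is the vertex of a straight sector in $\Omega$ of opening $2\theta$ and fixed radius.

\subsection{Integrability of superharmonic functions}
Aikawa \cite{Aik00} proved that positive superharmonic functions in a bounded $c$-John domain in $\R^n$ are integrable if $c$ is close enough to $1$. In the plane Theorem \ref{th:hk} yields the exact threshold, with no assumption on the connectivity or on the complement.

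\begin{corollary}\label{co:super}
Let $\Omega\subset\C$ be a $c$-John domain with $1<c<\sqrt2$. Then every positive superharmonic function in $\Omega$ belongs to $L^p(\Omega)$ for $1\le p<2\alpha$. The conclusion can fail for $p=2\alpha$, and a $\sqrt2$-John domain can carry a positive harmonic function which is not integrable.
\end{corollary}

Our proof is two-dimensional, and we do not address the corresponding threshold for $n\ge3$.

\section{Prerequisites}\label{se:prereq}
A map $X$ is \emph{weakly conformal} if $|X_x|=|X_y|$ and $X_x\cdot X_y=0$. For a minimal disk $X$ the function
\[
\Phi=(X_x-iX_y)/\sqrt2:\D\to\C^n
\]
is holomorphic, and $X$ stretches all directions at $z$ by the factor $|\Phi(z)|$. Suppose that $\Gamma$ is rectifiable. The angular derivative of $X$ has norm $|z||\Phi(z)|$, and it is the Poisson integral of the finite measure $dX(e^{i\varphi})$. Hence $\Phi$ belongs to the Hardy space $H^1$. In particular the angular derivative converges in $L^1$ at the boundary, so $X|_{\partial\D}$ is absolutely continuous and
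\begin{equation}\label{eq:length}
\ell(X(A))=\int_A|\Phi|\,|dz|\qquad\text{for every arc }A\subset\partial\D.
\end{equation}
This is the theorem of F.~and M.~Riesz, extended to minimal surfaces by Tsuji, see \cite{Nit}.

We use three more standard facts, see \cite{Dur}. An $H^1$ function is the Poisson integral of its boundary values. For $0<\alpha<1$ the Poisson integral of an $\alpha$-H\"older function is $\alpha$-H\"older in $\overline\D$. By the theorem of Hardy and Littlewood, a holomorphic $f$ with $|f'(z)|\le C(1-|z|)^{\alpha-1}$ is $\alpha$-H\"older.
\medskip

The \emph{quasihyperbolic distance} is $k_\Omega(z,w)=\inf\int_\gamma|dx|/\delta(x)$, where the infimum may be taken over polygonal paths from $z$ to $w$ in $\Omega$. As $\delta$ is $1$-Lipschitz, we always have $\Delta\le k$ in Theorem \ref{th:hk}. The hyperbolic distance is normalized by $h_\D(0,z)=\log\frac{1+|z|}{1-|z|}$. On the real axis of the strip $\{|\Im z|<\pi/2\}$ it coincides with the Euclidean distance. Harnack's inequality on the universal cover shows that positive harmonic functions $u$ in $\Omega$ satisfy
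\begin{equation}\label{eq:harnack}
|\log u(z)-\log u(w)|\le h_\Omega(z,w).
\end{equation}

A bounded domain $\Omega$ is a \emph{$c$-John domain} with center $z_0$ if every $z\in\Omega$ can be joined to $z_0$ by a path $\gamma:[0,L]\to\Omega$, parametrized by arc length from $z$, such that $s\le c\,\delta(\gamma(s))$ for all $s$. Then $L\le c\delta(z_0)$ and $\delta(z)\le2c\delta(z_0)$. Since $\delta(\gamma(s))\ge\delta(z)/2$ for $s\le\delta(z)/2$, we get
\begin{equation}\label{eq:john}
\int_\gamma\frac{|dx|}{\delta(x)}\le1+c\log\frac{2c\delta(z_0)}{\delta(z)},
\end{equation}
and so \eqref{eq:qhbc} holds.
\medskip

Our main extremal example is the convex domain
\[
\Omega_c=\bigcup_{0<s\le1}B(s,s\sin\theta).
\]
Near the origin it coincides with the sector $S=\{|\arg\zeta|<\theta\}$, and elsewhere its boundary is $C^1$. For $a,b\ge0$ we have
\begin{equation}\label{eq:corner}
|ae^{i\theta}-be^{-i\theta}|\ge(a+b)\sin\theta,
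\end{equation}
so $\partial\Omega_c$ is locally $c$-chord-arc. Also $B(1,\sin\theta)\subset\Omega_c\subset B(1,1)$. By convexity the point $z+t(1-z)$ is at distance at least $t\sin\theta$ from the boundary when $z\in\Omega_c$ and $0\le t\le1$. Thus $\Omega_c$ is a $c$-John domain with center $1$. Finally, let $f:\D\to\Omega_c$ be conformal with $f(1)=0$. Schwarz reflection applied to $f^{1/\alpha}$ gives
\begin{equation}\label{eq:example}
|f(z)|\approx|1-z|^\alpha\qquad\text{as }z\to1.
\end{equation}

\section{Chord-arc curves}
In this section we prove Theorem \ref{th:chordarc}. We parametrize the surface over the sector $S$, in which the extremal map has constant derivative. The chord-arc condition then compares two averages of the boundary derivative, and the following lemma shows that one of the averaging measures lies farther from the vertex than the other.

Let $\omega_\zeta$ be the harmonic measure of $S$ at $\zeta$, and let $I_t$ be the segment from $te^{-i\theta}$ to $te^{i\theta}$. Its length is $|I_t|=2t/c$. Define a probability measure on $\partial S$ and two distribution functions on $(0,\infty)$ by
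\[
\nu=\frac1{|I_1|}\int_{I_1}\omega_\zeta\,|d\zeta|,\qquad P(s)=\nu(\{|\xi|\le s\}),\qquad Q(s)=\min(s,1).
\]
The measure $\nu$ is absolutely continuous and symmetric with respect to the real axis, and $P(s)<1$ for every $s$.

\begin{lemma}\label{le:domination}
We have $P(s)\le Q(s)$ for all $s>0$.
\end{lemma}

\begin{proof}
We may assume that $s<1$. In the half-plane $\{\Re\zeta>s\cos\theta\}$ put $u(\zeta)=\omega_\zeta(\{|\xi|\le s\})$ for $\zeta\in S$, and $u(\zeta)=0$ otherwise. Then $u$ is subharmonic, $0\le u\le1$, and $u$ vanishes near the boundary points of the half-plane which are not on $I_s$. Hence $u$ is at most the Poisson integral, in this half-plane, of the characteristic function of $I_s$. The integral of the latter over any vertical line is $|I_s|$. Therefore
\[
|I_1|P(s)=\int_{I_1}u\,|d\zeta|\le|I_s|=s|I_1|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:chordarc}}
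Fix $z_0\in\partial\D$ and map $S$ conformally onto $\D$ by
\[
z(\zeta)=z_0\frac{1-w}{1+w},\qquad w=\zeta^{1/\alpha}.
\]
Put $F(\zeta)=\Phi(z(\zeta))z'(\zeta)$. Since $\Re w>0$, the factor $|z'(\zeta)|=\frac2\alpha|w|^{1-\alpha}|1+w|^{-2}$ is bounded. As a function of $z\in\D$, then, $F$ belongs to $H^1$. Conformal invariance of harmonic measure gives
\begin{equation}\label{eq:poisson}
|F(\zeta)|\le\int_{\partial S}|F|\,d\omega_\zeta,\qquad\zeta\in S.
\end{equation}

Write $V(t)=|F(te^{i\theta})|+|F(te^{-i\theta})|$. The set $\{\xi\in\partial S:|\xi|\le t\}$ corresponds to the arc
\[
A_t=\{z_0e^{i\varphi}:|\tan(\varphi/2)|\le t^{1/\alpha}\},
\]
and by \eqref{eq:length}
\[
\ell(X(A_t))=\int_0^tV(u)\,du,\qquad \ell(\Gamma)=\int_0^\infty V(u)\,du.
\]
Choose $t_0>0$, independently of $z_0$, so that $\ell(X(A_{t_0}))\le\ell_0$.

Let $t\le t_0$. The image of $I_t$ on the surface joins the endpoints of $X(A_t)$ and has length $\int_{I_t}|F|\,|d\zeta|$. By the chord-arc condition, \eqref{eq:poisson} and scaling,
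\[
\int_0^tV(u)\,du\le c\int_{I_t}|F|\,|d\zeta|\le2t\int_{\partial S}|F(t\xi)|\,d\nu(\xi)=t\int_0^\infty V(ts)P'(s)\,ds.
\]
In other words,
\begin{equation}\label{eq:averages}
\int_0^\infty V(ts)Q'(s)\,ds\le\int_0^\infty V(ts)P'(s)\,ds,\qquad0<t\le t_0.
\end{equation}

We integrate this against $dt/t$ over $[t_1,t_2]\subset(0,t_0]$. By Tonelli's theorem
\[
\int_{t_1}^{t_2}\int_0^\infty V(ts)P'(s)\,ds\,\frac{dt}t=\int_0^\infty V(u)\big(P(u/t_1)-P(u/t_2)\big)\frac{du}u,
\]
and the same holds for $Q$. All terms are finite, because $P(s)\le Q(s)\le s$ and $V$ is integrable. Thus \eqref{eq:averages} says that
\[
M(t)=\int_0^\infty V(u)\,(Q-P)(u/t)\,\frac{du}u
\]
is nondecreasing on $(0,t_0]$.

By Lemma \ref{le:domination} the integrand of $M$ is nonnegative. Moreover $Q-P\ge\eta$ on $[1,2]$, where $\eta=1-P(2)>0$ depends only on $c$. For $t\le t_0$ it follows that
\[
\frac{\eta}{2t}\int_t^{2t}V(u)\,du\le M(t)\le M(t_0)\le\frac{\ell(\Gamma)}{t_0}.
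\]
Applying this to $t/2,t/4,\dots$ and summing, we obtain
\[
\ell(X(A_t))\le\frac{2\ell(\Gamma)}{\eta t_0}\,t,
\]
which is trivially true for $t>t_0$ as well. For $t\le1$ the length of $A_t$ is comparable to $t^{1/\alpha}$. As $z_0$ was arbitrary, $X$ is $\alpha$-H\"older on $\partial\D$, and hence on $\overline\D$.

Sharpness for locally $c$-chord-arc curves follows from \eqref{eq:example}. If $c\ge2$, take an isosceles triangle with apex angle $2\theta\le\pi/3$. This is its smallest angle, and any two sides have a common vertex. By \eqref{eq:corner} its boundary satisfies the usual chord-arc condition with constant $c$, and its Riemann map behaves at the apex as in \eqref{eq:example}. \qed

\section{Hyperbolic and quasihyperbolic distance}
We prove Theorem \ref{th:hk} by a length-area argument in the union of the disks centered on a path. The path may fold and the disks may overlap in any way, so the main task is to bound the length of the level curves of this tube. The use of the Gauss--Bonnet formula for the length of parallel curves goes back to Fiala \cite{Fia} and Hartman \cite{Har}. We need a weighted version in which the radius varies.

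\subsection{Level curves of a tube}\label{ss:tube}
Let $\Omega'$ be a bounded domain whose boundary consists of finitely many disjoint polygonal Jordan curves. Let $Y$ be the universal cover of $\overline{\Omega'}$, with the path metric $d$ induced by Euclidean length. Its interior $Y^\circ$ is the universal cover of $\Omega'$, a flat surface homeomorphic to the plane. The space $Y$ is complete and locally CAT(0), so it is CAT(0) by the Cartan--Hadamard theorem \cite[II.4.1]{BH}. We use this only through two facts: the angles of a geodesic triangle are at most those of the Euclidean triangle with the same side lengths, and angles at a point satisfy the triangle inequality \cite[II.1.7, I.1.14]{BH}.

Let $\gamma:[0,L]\to Y^\circ$ be a simple polygonal arc parametrized by arc length. Let $r:[0,L]\to(0,\infty)$ be piecewise affine, with
\begin{equation}\label{eq:r}
r(s)<d(\gamma(s),\partial Y)\qquad\text{and}\qquad|r(s)-r(t)|\le d(\gamma(s),\gamma(t)).
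\end{equation}
The closed balls $\overline B(\gamma(s),r(s))$ are then Euclidean disks. Put
\[
K=\int_0^L\frac{ds}{r(s)},\qquad\sigma=\log\frac{r(L)}{r(0)},\qquad\Lambda(x)=\min_{0\le s\le L}\frac{d(x,\gamma(s))}{r(s)},
\]
and note that $|\sigma|\le K$. A parameter $s$ at which the minimum is attained will be called a \emph{label} of $x$.

Fix $0<\lambda<1$. The set $U_\lambda=\{\Lambda\le\lambda\}$ is the union of the disks $\overline B(\gamma(s),\lambda r(s))$. Divide $[0,L]$ into finitely many intervals on which $\gamma$ and $r$ are affine. Each interval contributes the convex hull of its two end disks, which is bounded by two circular arcs and two segments. Moreover, $U_\lambda$ is the closure of a connected open set. Hence its outer boundary $C_\lambda$ in $Y^\circ$ is a Jordan curve which surrounds $\gamma$ and consists of finitely many pieces of these arcs and segments.

On each piece we have a label $s(x)$, which is constant on a circular arc and affine on a segment. It may jump at the junction of two pieces.

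\begin{lemma}\label{le:order}
For $0<t<L$ there are no distinct points $x_1,x_2,x_3,x_4$, in this cyclic order on $C_\lambda$, whose labels satisfy $s_1,s_3<t<s_2,s_4$.
\end{lemma}

\begin{proof}
Suppose that there are such points, and let $J_i$ be the radius from $\gamma(s_i)$ to $x_i$. It meets $\gamma$ only at $\gamma(s_i)$. Indeed, if $\gamma(s)\in J_i$ is at distance $a>0$ from $\gamma(s_i)$, then \eqref{eq:r} gives
\[
d(x_i,\gamma(s))=\lambda r(s_i)-a<\lambda(r(s_i)-a)\le\lambda r(s),
\]
contrary to $\Lambda(x_i)=\lambda$.

Next, $J_i$ and $J_j$ are disjoint if $s_i\ne s_j$. For if $y$ is a common point, the triangle inequality through $y$ gives
\[
\lambda r(s_i)+\lambda r(s_j)\le d(\gamma(s_i),x_j)+d(\gamma(s_j),x_i)\le\lambda r(s_i)+\lambda r(s_j).
\]
Equality holds throughout, so the path from $\gamma(s_i)$ through $y$ to $x_j$ is a radius of $\overline B(\gamma(s_i),\lambda r(s_i))$. By the first step $y\ne\gamma(s_i)$. Hence this radius is $J_i$, and $x_i=x_j$, a contradiction.

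Consequently $J_1\cup\gamma([0,t))\cup J_3$ and $J_2\cup\gamma((t,L])\cup J_4$ are disjoint. They lie in the closed Jordan domain bounded by $C_\lambda$ and contain paths from $x_1$ to $x_3$ and from $x_2$ to $x_4$. This is impossible.
\end{proof}

\begin{lemma}\label{le:level}
For $0<\lambda<1$ we have
\[
\int_{C_\lambda}\frac{|dx|}{r(s(x))}\le m(\lambda):=2\pi\lambda+2\sqrt{K^2-\lambda^2\sigma^2}.
\]
\end{lemma}

\begin{proof}
Put $\mu=\lambda\sigma/K\in(-1,1)$ and
\[
\tau(s)=\frac1{\sqrt{1-\mu^2}}\left(\int_0^s\frac{dt}{\lambda r(t)}-\mu\log\frac{r(s)}{r(0)}\right).
\]
This function is increasing because $|r'|\le1$. We have $\tau(0)=0$ and $\lambda\tau(L)=\sqrt{K^2-\lambda^2\sigma^2}$. By Lemma \ref{le:order}, the label crosses almost every level at most twice as $x$ goes around $C_\lambda$. So the total variation of $\tau(s(x))$ around $C_\lambda$, jumps included, is at most $2\tau(L)$. We charge the segments and the corners of $C_\lambda$ to this variation, using the elementary inequality
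\begin{equation}\label{eq:tangent}
\sqrt{1-a^2}\le\frac{1-\mu a}{\sqrt{1-\mu^2}},\qquad|a|\le1.
\end{equation}

A segment of $C_\lambda$ is a common tangent of the disks whose labels run through some interval $[s_1,s_2]$. On it $|dx|=\sqrt{1-\lambda^2r'^2}\,|ds|$. By \eqref{eq:tangent} with $a=\lambda r'$, the integral over the segment satisfies
\begin{equation}\label{eq:segment}
\int\frac{|dx|}{\lambda r(s(x))}\le\tau(s_2)-\tau(s_1).
\end{equation}

Now let $x$ be a junction of two pieces, and let $s_1\le s_2$ be their labels at $x$. Since $x$ lies on the boundary of a disk contained in $U_\lambda$, the interior angle of $C_\lambda$ at $x$ is $\pi+\varepsilon_x$ with $0\le\varepsilon_x\le\pi$. The radii from $x$ to $\gamma(s_1)$ and $\gamma(s_2)$ are the inner normals of the two pieces, so $\varepsilon_x$ is the angle between them.

Put $q(s)=d(x,\gamma(s))$. This is a $1$-Lipschitz function with $q\ge\lambda r$, and equality holds at $s_1$ and $s_2$. By the comparison of angles and the law of cosines, the angle $\beta$ at $x$ between the geodesics to $\gamma(s)$ and $\gamma(t)$ satisfies
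\[
4q(s)q(t)\sin^2(\beta/2)\le(t-s)^2-(q(t)-q(s))^2.
\]
Sum these angles over dyadic partitions of $[s_1,s_2]$ and let the mesh tend to zero. Together with \eqref{eq:tangent} this gives
\begin{equation}\label{eq:junction}
\begin{split}
\varepsilon_x\le\int_{s_1}^{s_2}\frac{\sqrt{1-q'^2}}q\,ds
&\le\frac1{\sqrt{1-\mu^2}}\left(\int_{s_1}^{s_2}\frac{ds}q-\mu\log\frac{q(s_2)}{q(s_1)}\right)\\
&\le\tau(s_2)-\tau(s_1).
\end{split}
\end{equation}

Finally, the circular arcs of $C_\lambda$ have curvature $1/(\lambda r(s(x)))$, and $C_\lambda$ bounds a flat disk. The Gauss--Bonnet formula therefore reads
\[
\int_{\text{arcs}}\frac{|dx|}{\lambda r(s(x))}=2\pi+\sum_x\varepsilon_x.
\]
Adding the segments and using \eqref{eq:segment} and \eqref{eq:junction}, we obtain
\[
\int_{C_\lambda}\frac{|dx|}{\lambda r(s(x))}\le2\pi+2\tau(L)=\frac{m(\lambda)}{\lambda}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:hk}}
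We first work in the setting of Section \ref{ss:tube}. Let $H$ be the hyperbolic distance in $Y^\circ$ between the endpoints of $\gamma$. Map $Y^\circ$ conformally by $\psi$ onto the strip $\{|\Im\zeta|<\pi/2\}$ so that the endpoints go to $0$ and $H$, and put $R=\{0<\Re\psi<H\}$.

The Jordan curve $\psi(C_\lambda)$ surrounds $\psi(\gamma)$, so it meets every vertical line between $0$ and $H$ at least twice. By the Cauchy--Schwarz inequality and Lemma \ref{le:level},
\begin{equation}\label{eq:cs}
4H^2\le\left(\int_{C_\lambda\cap R}|\psi'|\,|dx|\right)^2\le m(\lambda)\int_{C_\lambda\cap R}|\psi'|^2\,r(s(x))\,|dx|.
\end{equation}
The function $\Lambda$ is Lipschitz. If $s$ is a label of $x$, then $d(\cdot,\gamma(s))/r(s)$ touches $\Lambda$ from above at $x$. Hence $|\nabla\Lambda(x)|=1/r(s)$ at all points of differentiability with $0<\Lambda(x)<1$. Divide \eqref{eq:cs} by $m(\lambda)$ and integrate in $\lambda$. Since $C_\lambda\subset\{\Lambda=\lambda\}$, the coarea formula gives
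\begin{equation}\label{eq:H}
4H^2\int_0^1\frac{d\lambda}{m(\lambda)}\le\int_R|\psi'|^2\,dA=\pi H.
\end{equation}

Now let $\Omega$, $z$ and $w$ be as in the theorem, and let $0<\varepsilon<1/2$. Take a polygonal path $\gamma_0$ from $z$ to $w$ of quasihyperbolic length less than $k+\varepsilon$. Mollify $(1-\varepsilon)\dist(\cdot,\partial\Omega)$ and interpolate it on a fine regular triangulation of $\C$. This produces a piecewise affine $1$-Lipschitz function $r_0$ with
\[
(1-2\varepsilon)\delta<r_0<\delta\qquad\text{on }\gamma_0.
\]
Choose a polygonal domain $\Omega'\subset\Omega$ as in Section \ref{ss:tube} which contains all the disks $\overline B(x,r_0(x))$ with $x\in\gamma_0$.

Lift $\gamma_0$ to $Y^\circ$ and erase its loops. We get a simple polygonal arc $\gamma$ from a lift of $z$ to a lift of $w$. Let $r(s)$ be the value of $r_0$ at the projection of $\gamma(s)$. Then \eqref{eq:r} holds, and
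\[
k\le K\le\frac{k+\varepsilon}{1-2\varepsilon},\qquad h_\Omega(z,w)\le h_{\Omega'}(z,w)\le H.
\]
As $\varepsilon\to0$ we have $K\to k$ and $|\sigma|\to\Delta$, while $m(\lambda)\ge2\min(\pi,k)$. Thus \eqref{eq:hk} follows from \eqref{eq:H} by dominated convergence.

The last assertion holds because the harmonic mean in \eqref{eq:hk} is at most $\int_0^1(\pi\lambda+k)\,d\lambda=k+\pi/2$. \qed

\subsection{Proof of Corollary \ref{co:holder}}
We claim that, in any domain and with the notation of Theorem \ref{th:hk},
\begin{equation}\label{eq:implication}
k\le c\Delta+C_0\quad\text{implies}\quad h_\Omega(z,w)\le\frac{\Delta+C_1}\alpha,
\end{equation}
where $C_1$ depends only on $c$ and $C_0$. Indeed, squaring shows that
\[
\sqrt{k^2-\lambda^2\Delta^2}\le\Delta\sqrt{c^2-\lambda^2}+\frac{cC_0}{\sqrt{c^2-\lambda^2}}.
\]
As $c>1$, the denominator in \eqref{eq:hk} is at most $(\Delta+C_1)\sqrt{c^2-\lambda^2}$. The claim follows because $\int_0^1(c^2-\lambda^2)^{-1/2}d\lambda=\theta$.

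Let $f:\D\to\Omega$ be conformal. We may assume that $f(0)=z_0$. By \eqref{eq:qhbc} the function $\delta$ is bounded above, so \eqref{eq:implication} gives
\[
\log\frac1{1-|\zeta|}\le h_\Omega(z_0,f(\zeta))\le\frac1\alpha\log\frac1{\delta(f(\zeta))}+C.
\]
We conclude as in \cite{BP}. Koebe's theorem yields
\[
|f'(\zeta)|\le\frac{4\delta(f(\zeta))}{1-|\zeta|^2}\le C(1-|\zeta|)^{\alpha-1},
\]
and so $f$ is $\alpha$-H\"older. Sharpness follows from \eqref{eq:example}. \qed

\section{Integrability of superharmonic functions}
In this section $\Omega\subset\C$ is a $c$-John domain with center $z_0$, and constants may depend on $\Omega$ and $p$. Let $W_t$ be planar Brownian motion and let $T_U$ be its exit time from an open set $U$. We normalize the Green function $G$ of $\Omega$ so that
\[
G\phi(z):=\int_\Omega G(z,x)\phi(x)\,dA(x)=\E_z\int_0^{T_\Omega}\phi(W_t)\,dt.
\]
Put $B_0=B(z_0,\delta(z_0)/2)$ and $g=\kappa\,G\chi_{B_0}$, where $\kappa>0$ is so small that $g<1$. The function $g$ is continuous, positive and superharmonic. Theorem \ref{th:hk} enters through the following sharp lower bound.

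\begin{lemma}\label{le:green}
We have $g\ge C^{-1}\delta^{1/\alpha}$ in $\Omega$.
\end{lemma}

\begin{proof}
This is clear on $\overline{B_0}$. Outside $B_0$ the function $g$ is a constant multiple of $G(\cdot,z_0)$, which is positive and harmonic in $\Omega^*=\Omega\setminus\{z_0\}$. On $\Omega\setminus B_0$ the boundary distance $\delta^*$ of $\Omega^*$ satisfies
\[
\frac\delta3\le\delta^*\le\delta\qquad\text{and}\qquad\frac1{\delta^*}\le\frac1\delta+\frac2{\delta(z_0)}.
\]
Follow the John path from $z\notin B_0$ to its first point $z_1$ on $\partial B_0$. Its length is at most $c\delta(z_0)$, so by \eqref{eq:john}
\[
k_{\Omega^*}(z,z_1)\le c\log\frac1{\delta(z)}+C,\qquad\text{while}\qquad\left|\log\frac{\delta^*(z_1)}{\delta^*(z)}\right|=\log\frac1{\delta(z)}+O(1).
\]
The lemma now follows from \eqref{eq:implication} and \eqref{eq:harnack}, both applied in $\Omega^*$.
\end{proof}

\subsection{Proof of Corollary \ref{co:super}}
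The passage from Lemma \ref{le:green} to integrability is a summation over the level sets of the Green function, of the kind used by Aikawa \cite{Aik98,Aik00}. We include the details. Since $c<\sqrt2$, we have $2\alpha>1$. Let $1\le p<2\alpha$, let $p'$ be the conjugate exponent, and let $\phi\ge0$ be bounded and vanish outside $\Omega$. We show that
\begin{equation}\label{eq:potential}
G\phi\le C\|\phi\|_{p'}\,g\qquad\text{in }\Omega.
\end{equation}

Put $D_j=\{z\in\Omega:g(z)<2^{-j}\}$ for $j\ge0$. By Lemma \ref{le:green} we have $\delta<r_j$ on $D_j$, where $r_j=C2^{-\alpha j}$. Every point of $D_j$ is within distance $Cr_j$ of a disk of radius $r_j$ which misses $D_j$. If $2r_j\le\delta(z_0)$, center this disk at the first point of the John path where $\delta=2r_j$. Otherwise take a disk outside $\Omega$.

It follows that, from any starting point, $W$ leaves $D_j$ by time $r_j^2$ with probability bounded below independently of $j$. The planar heat kernel at time $t$ has $L^p$ norm at most $Ct^{-1/p'}$. The Markov property at the multiples of $r_j^2$ and H\"older's inequality therefore give
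\[
\E_z\int_0^{T_{D_j}}\phi(W_t)\,dt\le C\|\phi\|_{p'}\int_0^{r_j^2}t^{-1/p'}dt\le Cr_j^{2/p}\|\phi\|_{p'}.
\]
Let $M_j$ be the supremum of $G\phi/g$ over $\Omega\setminus D_j$, taken to be $0$ if this set is empty. In particular $M_0=0$. Since $g$ is superharmonic, the strong Markov property at $T_{D_j}$ yields
\[
G\phi\le Cr_j^{2/p}\|\phi\|_{p'}+M_jg\qquad\text{in }D_j.
\]
On $D_j\setminus D_{j+1}$ we have $g\ge2^{-j-1}$, whence
\[
M_{j+1}\le M_j+C2^{j(1-2\alpha/p)}\|\phi\|_{p'}.
\]
These increments are summable because $p<2\alpha$. This proves \eqref{eq:potential}.

A positive superharmonic function $u$ is locally integrable, and it is the increasing limit of Green potentials $G\mu_i$ of positive measures. By the symmetry of $G$ and \eqref{eq:potential},
\[
\int_\Omega\phi\,G\mu_i\,dA=\int_\Omega G\phi\,d\mu_i\le C\|\phi\|_{p'}\int_\Omega g\,d\mu_i\le C\|\phi\|_{p'}\int_{B_0}u\,dA.
\]
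Monotone convergence and duality show that $u\in L^p(\Omega)$.

Finally, for any $c>1$ the function $u(z)=\Re z^{-1/\alpha}$ is positive and harmonic in the $c$-John domain $\Omega_c$, and $\int_{\Omega_c}u^{2\alpha}\,dA=\infty$. For $c=\sqrt2$ we have $2\alpha=1$, which gives the last assertion. \qed

\end{document}
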